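\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cd}{\operatorname{cd}_{\Q}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prob}{\mathbf{P}}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{remark}[theor]{Remark}

\begin{document}

\title{Dimensions and products of Sasaki groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear group, or a group with a finite classifying space, which is the
fundamental group of compact Sasaki manifolds of arbitrarily large dimension is projective.
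In both cases we find the optimal dimension bound for the non-projective groups. We also show
that in each dimension $\geq 5$ the class of Sasaki groups is closed under direct products,
and that each of its members is a direct factor of one that occurs in no larger dimension.
\end{abstract}

\maketitle

\section{Introduction}

For odd $m$, let $\Sg_m$ be the class of fundamental groups of closed Sasaki $m$-manifolds.
Let $\Pg$ be the class of projective groups, the fundamental groups of smooth complex
projective varieties. Kotschick and Placini~\cite{KP} proved that
$$
\Sg_5\supsetneq\Sg_7\supsetneq\Sg_9\supsetneq\ldots\supsetneq\Pg \ .
$$
The strictness of these inclusions is their Theorem~1. It is proved by bounding the dimension
of a Sasaki manifold whose fundamental group is a particular central extension of a complex
hyperbolic lattice. They raise the problem of determining the intersection of the $\Sg_m$,
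and mention the possibility that it is $\Pg$. This would mean that \emph{every} non-projective
Sasaki group is subject to a dimension bound.

\subsection{Dimension bounds}

Our main result gives such bounds for several large classes of groups. We write $\cd$ for
rational cohomological dimension and $Z(\Gamma)$ for the centre. A group $\Gamma$ is of type
$FP$ over $\Q$ if $\Q$ has a finite resolution by finitely generated projective
$\Q\Gamma$-modules. This holds if a subgroup of finite index has a finite classifying space.

\begin{theor}\label{t1}
Let $n\geq 2$, and suppose that $\Gamma\in\Sg_{2n+1}$ is not projective.
\begin{enumerate}
\item\label{linear} If $\Gamma\subset\GL_r(k)$ for a field $k$, then $k$ has characteristic
zero and $n\leq r-2$.
\item\label{nilp} If $\Gamma$ is residually torsion-free nilpotent, then $2n\leq b_1(\Gamma)$.
\item\label{inner} We always have $2n\leq\cd(\Gamma/Z(\Gamma))$.
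\item\label{FP} If $\Gamma$ is of type $FP$ over $\Q$, then $2n+1\leq\cd(\Gamma)$.
\end{enumerate}
\end{theor}

\begin{cor}\label{intersection}
Suppose that $\Gamma$ is linear over some field, or residually torsion-free nilpotent, or of
type $FP$ over $\Q$, or that $\cd(\Gamma/Z(\Gamma))<\infty$. Then $\Gamma$ lies in $\Sg_m$
for all odd $m\geq 5$ if and only if it is projective.
\end{cor}

By Statement~\ref{FP}, the fundamental group of any closed aspherical Sasaki manifold of
dimension $m\geq 5$ is either projective or occurs in no dimension larger than $m$. The
examples of~\cite{KP} are a special case. We have not been able to decide whether
Corollary~\ref{intersection} holds without any assumption on $\Gamma$.

The next theorem shows that three of the four bounds are optimal for every $n$. It also shows
that each class in the chain above is recovered from its difference with the next one by
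taking suitable direct factors.

\begin{theor}\label{t2}
For every $n\geq 2$ there is a finitely generated virtually nilpotent group
$\Gamma_n\subset\GL_{n+2}(\C)$, with $\cd(\Gamma_n)=2n+1$ and $\cd(\Gamma_n/Z(\Gamma_n))=2n$,
which has the following property. For every $\Delta\in\Sg_{2n+1}$, including the trivial
group, $\Gamma_n\times\Delta$ lies in $\Sg_{2n+1}$, is not K\"ahler, and lies in no $\Sg_m$
with $m>2n+1$.
\end{theor}

\subsection{Products and projectivity}

It is observed in~\cite{KP}, using work of Kasuya~\cite{Kas}, that a direct product with an
infinite factor from $\Sg_3$ lies in no $\Sg_m$ with $m\geq 5$. Thus the class of all Sasaki
groups is not closed under products. It turns out that there is no other obstruction.

\begin{theor}\label{t3}
For every odd $m\geq 5$ the class $\Sg_m$ is closed under direct products. Moreover, every
group in $\Sg_m$ is the fundamental group of a regular Sasaki $m$-manifold.
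\end{theor}

The same construction gives the criterion for projectivity on which Theorem~\ref{t1} rests.

\begin{theor}\label{t4}
Every $\Gamma\in\Sg_5$ is the kernel of a surjection between projective groups. If every
central element of infinite order has non-zero image in $H_1(\Gamma;\Q)$, then $\Gamma$ itself
is projective.
\end{theor}

The criterion applies to groups with torsion centre and to virtually cyclic groups, and hence
to all hyperbolic groups and all Schreier groups. So torsion-freeness can be dropped
from~\cite[Theorem~4]{KP}.

Our construction combines two classical ideas. One is Serre's method of avoiding fixed points
by passing to a linear section. The other is the use of joins in the construction of nilpotent
K\"ahler groups by Sommese--Van de Ven~\cite{SV}, Campana~\cite{Cam} and
Carlson--Toledo~\cite{CT}. Fundamental groups of projective orbifolds are already known to be
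projective, see Hu--Wu~\cite[Lemma~6]{HW} and Jiang--Li~\cite[Section~2]{JL}, and the second
half of Theorem~\ref{t4} can also be deduced from the version in~\cite{JL}. The vanishing of
powers of Euler classes of central extensions, which is the other ingredient of
Theorem~\ref{t1}, was studied by Burghelea~\cite{Bur} and Eckmann~\cite{Eck} in connection with
cyclic homology. For Statement~\ref{FP} we need a special case of the sparse-chain vanishing
theorem of OpenAI~\cite{OAI}. We include proofs of everything we need from these preprints.

\subsection{Structure of the paper}
Section~\ref{s:cones} fixes notation and recalls standard facts. In Section~\ref{s:construct}
we produce Sasaki manifolds from singular cones and prove Theorems~\ref{t3} and~\ref{t4}.
Section~\ref{s:examples} contains the proof of Theorem~\ref{t2}, and Section~\ref{s:bounds}
that of Theorem~\ref{t1}.

\section{Sasaki manifolds and the associated cones}\label{s:cones}

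All Sasaki manifolds are closed and connected. Let $X$ be a smooth connected projective
variety of complex dimension $n\geq 1$, and $L$ an ample line bundle on $X$. The unit circle
bundle $M\to X$ of $L^{-1}$ is a regular Sasaki manifold by the Boothby--Wang construction,
cf.~\cite{BG}. We call it an \emph{$n$-dimensional model} of $\Gamma=\pi_1(M)$. We denote the
class of the fibre by $c\in\Gamma$, and put $e=c_1(L)\in H^2(X;\Q)$. Then
\begin{equation}\label{basic}
c\in Z(\Gamma)\ ,\qquad \pi_1(X)=\Gamma/\langle c\rangle\ ,\qquad e^n\neq 0\ .
\end{equation}
Since $e\neq 0$, the Gysin sequence shows that $c$ vanishes in $H_1(\Gamma;\Q)$. If $c$ has
infinite order, then $e$ is, up to sign, the pullback of the class of the central extension
\begin{equation}\label{ext}
1\longrightarrow\langle c\rangle\longrightarrow\Gamma\longrightarrow
\Gamma/\langle c\rangle\longrightarrow 1\ .
\end{equation}

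By a \emph{cone} we mean $W=\operatorname{Spec}A$, where $A=\bigoplus_{k\geq 0}A_k$ is a
finitely generated graded domain with $A_0=\C$. The grading defines a $\C^*$-action on $W$.
We write $W^*$ for the complement of the vertex. Then $W^*/\C^*=\operatorname{Proj}A$ is
embedded in a projective space by $A_k$ for any sufficiently divisible $k$. A product of cones
is a cone for the diagonal action.

A Sasaki $(2n+1)$-manifold $M$ admits a quasi-regular structure~\cite{Ruk}, and is therefore a
circle orbibundle over a polarised projective orbifold $(X,L)$, see~\cite{BG,RT}. The cone
$W=\operatorname{Spec}\bigoplus_k H^0(X,L^k)$ has dimension $n+1$, and $W^*$ is smooth and
diffeomorphic to $M\times\R$. We call $W$ the cone over $M$.

We use the Lefschetz theorem in the following form, see~\cite[Part~II, Section~1.2]{GM}.

\begin{theor}\label{Lef}
Let $P^\circ$ be a smooth connected locally closed subvariety of dimension $d$ in a projective
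space, and $\Pi$ a general linear subspace of codimension $d-n$, where $1\leq n\leq d$. Then
the pair $(P^\circ,P^\circ\cap\Pi)$ is $n$-connected.
\end{theor}

\section{Sasaki and projective groups from cones}\label{s:construct}

\subsection{Cutting away the singularities}

For the purpose of realising groups, the singularity of a cone need not be isolated. Only its
codimension matters.

\begin{prop}\label{cut}
Let $n\geq 2$, let $W$ be a cone, and let $U\subset W^*$ be a smooth $\C^*$-invariant Zariski
open subset whose complement in $W$ has codimension at least $n+1$. Then $\pi_1(U)$ has an
$n$-dimensional model whose fibre class is represented by the loop
$t\mapsto\exp(2\pi it)\cdot u$, $0\leq t\leq 1$, for $u\in U$.
\end{prop}

\begin{proof}
Put $W'=W\times\C^{n+1}$ and $U'=U\times(\C^{n+1}\setminus 0)$, where the new coordinates
$z_0,\ldots,z_n$ have degree one. The complement of $U'$ in $W'$ has codimension at least
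$n+1$. The projection $U'\to U$ is equivariant and induces an isomorphism on $\pi_1$.

Consider the projective variety $P=(W')^*/\C^*$ and its open subset $P^\circ=U'/\C^*$. The
affine chart $z_j\neq 0$ of $P$ is the slice $\{z_j=1\}\cong W\times\C^n$, and it meets
$P^\circ$ in $U\times\C^n$. Hence $P^\circ$ is smooth and $U'\to P^\circ$ is a principal
$\C^*$-bundle. In other words, $U'$ is the complement of the zero section in a line bundle
$L^{-1}$ on $P^\circ$, and functions of degree $k$ on $W'$ give sections of $L^k$.

Embed $P$ by the functions of a sufficiently divisible degree $k$, and let $d=\dim P$. Since
$\dim(P\setminus P^\circ)\leq d-n-1$, a general linear subspace $\Pi$ of codimension $d-n$
misses $P\setminus P^\circ$. By Bertini's theorem and Theorem~\ref{Lef},
$X=P\cap\Pi=P^\circ\cap\Pi$ is a smooth connected projective variety of dimension $n$. The
bundle $L|_X$ is ample, because its $k$-th power is the hyperplane bundle.

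The pair $(P^\circ,X)$ is $n$-connected. As $U'\to P^\circ$ is a fibre bundle, the pair
$(U',U'|_X)$ is also $n$-connected. Since $n\geq 2$, the inclusion induces an isomorphism
$\pi_1(U'|_X)\cong\pi_1(U')$. Finally, $U'|_X$ deformation retracts $S^1$-equivariantly onto
the circle bundle of $L^{-1}|_X$.
\end{proof}

\begin{cor}\label{power}
Let $n\geq 2$. Every $\Gamma\in\Sg_{2n+1}$ has an $n$-dimensional model. If $c$ is the fibre
class of such a model, then for each $k\geq 1$ there is an $n$-dimensional model with fibre
class $c^k$. In particular, if $c$ has finite order, then $\Gamma$ is projective.
\end{cor}

\begin{proof}
For the first claim take $W$ to be the cone over a Sasaki manifold, and $U=W^*$. For the
second take the cone over the given model, and multiply all degrees by $k$. If $c^k=1$, then
the base of the new model has fundamental group $\Gamma$ by~\eqref{basic}.
\end{proof}

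\subsection{Proofs of Theorems~\ref{t3} and~\ref{t4}}

Let $W_1$ and $W_2$ be the cones over Sasaki manifolds $M_1$ and $M_2$ of dimension
$2n+1\geq 5$. The complement of $U=W_1^*\times W_2^*$ in $W_1\times W_2$ has codimension $n+1$.
By Proposition~\ref{cut}, the group $\pi_1(M_1)\times\pi_1(M_2)$ has an $n$-dimensional model.
Together with Corollary~\ref{power}, this proves Theorem~\ref{t3}.

Now let $M_1=M_2$ be a $2$-dimensional model of $\Gamma\in\Sg_5$ with fibre class $c$. The
resulting model of $\Gamma\times\Gamma$ has fibre class $(c,c)$. In the exact sequence
$$
1\longrightarrow\Gamma\times 1\longrightarrow(\Gamma\times\Gamma)/\langle(c,c)\rangle
\longrightarrow\Gamma/\langle c\rangle\longrightarrow 1
$$
the middle and right-hand groups are projective by~\eqref{basic}. Since $c$ is central and
vanishes in $H_1(\Gamma;\Q)$, the extra assumption in Theorem~\ref{t4} forces it to have finite
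order. Then $\Gamma$ is projective by Corollary~\ref{power}. This proves Theorem~\ref{t4}.

\section{Some extremal Sasaki groups}\label{s:examples}

Fix $n\geq 2$. Let $V=\C^n$ and $\Lambda=\Z[i]^n$, and let $F\subset U(n)$ be the finite group
of monomial matrices whose non-zero entries are powers of $i$. It preserves $\Lambda$, acts
irreducibly on $V$, and contains the scalar $i$. Define $\Gamma_n\subset\GL_{n+2}(\C)$ to be
the group of matrices
$$
\begin{pmatrix}1&\bar v^{T}g&\frac12|v|^2+is\\ 0&g&v\\ 0&0&1\end{pmatrix}\ ,\qquad
v\in\Lambda\ ,\quad s\in\Z\ ,\quad g\in F\ .
$$
The matrices with $g=1$ form a lattice $H_n$ in the Heisenberg group of dimension $2n+1$, with
multiplication
$$
(v,s)(w,t)=(v+w,\ s+t+\operatorname{Im}\bar v^{T}w)\ ,
$$
and $\Gamma_n=H_n\rtimes F$. Since $\Lambda\rtimes F$ has trivial centre, $Z(\Gamma_n)$ consists
of the elements $(0,s)$ of $H_n$. Hence $\cd(\Gamma_n)=2n+1$ and
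$\cd(\Gamma_n/Z(\Gamma_n))=2n$. In view of Theorem~\ref{t3}, the next two propositions prove
Theorem~\ref{t2}.

\begin{prop}
The group $\Gamma_n$ lies in $\Sg_{2n+1}$.
\end{prop}

\begin{proof}
The action on column vectors $(u,z,1)$ is an affine action of $\Gamma_n$ on $\C\times V$, and
it preserves $\operatorname{Re}u-\frac12|z|^2$. The quotient by $H_n$ is a principal
$\C^*$-bundle over the Abelian variety $V/\Lambda$, with fibre coordinate $\zeta=\exp(-2\pi u)$.
The invariant function $|\zeta|\exp(\pi|z|^2)$ is a Hermitian norm of negative curvature on the
associated line bundle. Thus this quotient is $W^*$ for the cone $W$ over an $n$-dimensional
model of $H_n$ with base $V/\Lambda$. The group $F$ acts on the line bundle, and hence on $W$,
commuting with $\C^*$.

Let $T=V^{n+1}$, with coordinates of degree one, and let $T^\circ$ be the subset on which $F$
acts freely. Its complement is a finite union of linear subspaces of codimension at least
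$n+1$, so $T^\circ$ is simply connected. Then $U=(W^*\times T^\circ)/F$ is a smooth invariant
open subset of the cone $(W\times T)/F$, with complement of codimension at least $n+1$. Its
universal covering is $\C\times V\times T^\circ$, with deck group $\Gamma_n$. Now apply
Proposition~\ref{cut}.
\end{proof}

\begin{prop}
For any group $\Delta$, the product $\Gamma=\Gamma_n\times\Delta$ is not K\"ahler, and does not
lie in $\Sg_m$ for $m>2n+1$.
\end{prop}

\begin{proof}
Let $\theta\in H^2(V/\Lambda;\R)$ be the ample class of the model of $H_n$ constructed above.
Both $V/\Lambda$ and the circle bundle are aspherical. Therefore:
\begin{itemize}
\item[$(*)$] if the homomorphism induced by a map from a connected manifold to $V/\Lambda$
lifts from $\Lambda$ to $H_n$, then the pullback of $\theta$ is zero.
\end{itemize}

Suppose that $X$ is a compact K\"ahler manifold with $\pi_1(X)=\Gamma/C$ for a central subgroup
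$C$. Then $C$ is contained in $\Gamma'=H_n\times\Delta$, and the projection
$\Gamma'\to\Lambda$ descends to $b\colon\Gamma'/C\to\Lambda$. Let $X'\to X$ be the $F$-covering
with fundamental group $\Gamma'/C$. We have
$$
\Hom(\Gamma',V)^F=\Hom(\Lambda,V)^F\oplus\Hom(\Delta,V^F)=\C\, b\ .
$$
Indeed $V^F=0$, and a real linear endomorphism of $V$ commuting with $F$ is complex linear, and
hence scalar by Schur's lemma. Thus $(H^1(X';\C)\otimes V)^F$ is the line spanned by $b$.

The action of $F$ preserves the Hodge decomposition, so $b$ has pure type $(1,0)$ or $(0,1)$.
Integrating its harmonic representative gives a non-constant map $a\colon X'\to V/\Lambda$
which induces $b$ and is holomorphic or antiholomorphic. The class $a^*\theta$ is represented
by a non-zero semidefinite $(1,1)$-form on a compact K\"ahler manifold, so $a^*\theta\neq 0$.
For trivial $C$ this contradicts $(*)$. Hence $\Gamma$ is not K\"ahler.

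If $\Gamma\in\Sg_m$ with $m\geq 5$, choose a model $M\to X$ with $\dim M=m$ and take
$C=\langle c\rangle$. The induced circle bundle $M'\to X'$ has $\pi_1(M')=\Gamma'$, so
$a^*\theta$ vanishes on $M'$ by $(*)$. By the Gysin sequence, $a^*\theta$ is a multiple of the
ample class $e$ of $X'$, and we have seen that this multiple is not zero. Since
$\theta^{n+1}=0$, we get $e^{n+1}=0$. Thus $\dim_\C X\leq n$ and $m\leq 2n+1$.
\end{proof}

\begin{remark}
For $n\geq 4$ the map $((v,s),(w,t))\mapsto((v,\bar w),s-t)$ identifies
$(H_2\times H_{n-2})/\langle(c,c)\rangle$ with $H_n$. So $H_n$ is projective by
Proposition~\ref{cut}, compare~\cite{Cam,CT}. Thus a group subject to a dimension bound can
have a subgroup of finite index that is Sasaki in all odd dimensions $\geq 5$.
\end{remark}

\section{Restrictions on non-projective Sasaki groups}\label{s:bounds}

We now prove Theorem~\ref{t1}. Let $\Gamma\in\Sg_{2n+1}$ be non-projective, with $n\geq 2$.
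By Corollary~\ref{power} it has an $n$-dimensional model $M\to X$, and the fibre class $c$ has
infinite order. Each statement will be deduced from $e^n\neq 0$.

\subsection{About Statements~\ref{linear}, \ref{nilp} and~\ref{inner}}

\subsubsection*{Statement~\ref{linear}}
We prove the conclusion for any representation $\rho\colon\Gamma\to\GL_r(k)$, faithful or not,
for which $\rho(c)$ has infinite order.

The generalised eigenspaces of $\rho(c)$ over $\bar k$ are $\Gamma$-invariant. On each of them
the determinant is a character of $\Gamma$. Since $c$ is torsion in $H_1(\Gamma;\Z)$, all
eigenvalues of $\rho(c)$ are roots of unity. Replacing $c$ by a power, as
Corollary~\ref{power} allows, we may assume that $\rho(c)$ is unipotent. In positive
characteristic it would then have finite order, so $k$ has characteristic zero. As $\Gamma$ is
finitely generated, we may take $k=\C$. Write $\rho(c)=\exp N$ with $N\neq 0$ nilpotent.

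Let $\mathbf H$ be the Zariski closure of $\rho(\Gamma)$. By Mostow's theorem~\cite{Mos},
$\mathbf H=\mathbf U\rtimes\mathbf L$, where $\mathbf U$ is the unipotent radical and
$\mathbf L$ is reductive, possibly disconnected. The Zariski closure $\exp(\C N)$ of
$\langle\rho(c)\rangle$ is a central unipotent subgroup. So $N$ is a central element of the Lie
algebra $\mathfrak u$ of $\mathbf U$, and is fixed by $\mathbf L$. The $\mathbf H$-invariant
holomorphic forms on $\mathbf H/\mathbf L\cong\mathbf U$ make up the complex
$(\bigwedge\mathfrak u^*)^{\mathbf L}$. Let
$$
\mathcal A=\textstyle\bigwedge(\mathfrak u/\C N)^*\subset\bigwedge\mathfrak u^*
$$
be the differential subalgebra of forms killed by contraction with $N$. Since $N$ is central,
$\mathcal A$ contains $d\mathfrak u^*$.

The circle action on $M$ lifts to a flow on the universal covering $\widetilde M$, which
commutes with $\Gamma$ and whose time-one map is $c$. This makes $\widetilde M\to X$ a principal
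bundle with structure group $(\Gamma\times\R)/\langle(c,-1)\rangle$. Let this group act on
$\mathbf H/\mathbf L$ through $(\gamma,t)\mapsto\rho(\gamma)\exp(tN)$. As $\mathbf H/\mathbf L$
is contractible, the associated bundle has a smooth section, that is, there is a smooth
equivariant map $f\colon\widetilde M\to\mathbf H/\mathbf L$. Forms in $\mathcal A^{\mathbf L}$
pull back to invariant horizontal forms, and so we get a homomorphism of differential graded
algebras
\begin{equation}\label{dga}
f^*\colon\mathcal A^{\mathbf L}\longrightarrow\Omega^*(X;\C)\ .
\end{equation}

By reductivity there is an $\mathbf L$-invariant $\alpha\in\mathfrak u^*$ with $\alpha(N)=1$.
Its pullback is an $S^1$-invariant form on $M$ with value $1$ on the generator of the action.
It differs from a connection form by a form pulled back from $X$. Therefore $f^*(d\alpha)$
represents $\pm e$.

Choose a basis of $\C^r$ in which $\mathfrak u$ is strictly upper triangular, and let
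$x_{ij}\in\mathfrak u^*$ be the matrix entries. Pick $i<j$ with $N_{ij}\neq 0$ and put
$\mu=x_{ij}/N_{ij}$. Then
$$
d\mu=-\frac{1}{N_{ij}}\sum_{i<l<j}x_{il}\wedge x_{lj}
$$
is a sum of at most $r-2$ decomposable forms, whence $(d\mu)^{r-1}=0$. Since
$\alpha-\mu\in\mathcal A$, the forms $d\alpha$ and $d\mu$ are cohomologous in $\mathcal A$.
Thus $(d\alpha)^{r-1}$ is exact in $\mathcal A$. Projecting a primitive to the
$\mathbf L$-invariants shows that it is exact in $\mathcal A^{\mathbf L}$. By~\eqref{dga} we
conclude that $e^{r-1}=0$, and so $n\leq r-2$.

\subsubsection*{Statement~\ref{nilp}}
The element $c$ survives in a finitely generated torsion-free nilpotent quotient of $\Gamma$.
Such a group embeds in a group of unitriangular complex matrices. So the above discussion
applies with $\mathbf L$ trivial, and $e$ lies in the image of $H^2(\mathcal A)\to H^2(X;\C)$.

The algebra $\mathcal A$ is a minimal Sullivan algebra generated in degree one, and $X$ is
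formal~\cite{DGMS}. Hence there is a homomorphism of differential graded algebras
$\mathcal A\to(H^*(X;\C),0)$ inducing the same map in cohomology as~\eqref{dga}. It follows
that $e$ comes from $\bigwedge^2H^1(X;\C)$. Now $e^n\neq 0$ gives
$2n\leq b_1(X)\leq b_1(\Gamma)$.

\subsubsection*{Statement~\ref{inner}}
Since $\Q$ is divisible, there is a homomorphism $Z(\Gamma)\to\Q$ sending $c$ to $1$. Apply it
to the class of the central extension $\Gamma\to\Gamma/Z(\Gamma)$ to obtain
$\bar e\in H^2(\Gamma/Z(\Gamma);\Q)$. By naturality, the pullback of $\bar e$ to
$\Gamma/\langle c\rangle$ is the rational class of~\eqref{ext}, and its pullback to $X$ is
$\pm e$. Thus $\bar e^{\,n}\neq 0$, which proves the claim.

\subsection{About Statement~\ref{FP}}

Let $G$ be a group, and $T$ a non-empty $G$-set with finite stabilisers. The oriented chains
$C_k(T)=\bigwedge^{k+1}\R[T]$ of the full simplex on $T$ form a projective resolution of $\R$
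over $\R G$, so the coinvariants $C_*(T)_G$ compute $H_*(G;\R)$. Suppose $G$ is generated by a
finite symmetric set $S$ containing $1$. A \emph{path} of length $m$ is a tuple
$(x_0,\ldots,x_m)$ in $G$ with $x_{i-1}^{-1}x_i\in S$ for all $i$. We also regard it as the
chain $x_0\wedge\ldots\wedge x_m$.

\begin{lem}[{\cite[Theorem~2.1]{OAI}}]\label{sparse}
For all sufficiently large $m$, every cycle in $C_m(G)_G$ which is a linear combination of
paths is a boundary.
\end{lem}

We first deduce Statement~\ref{FP}, and then prove the lemma.

Put $G=\Gamma/\langle c\rangle$, $d=\cd(\Gamma)$ and $R=\R\Gamma$. The element $x=c-1$ is
central in $R$ and is not a zero divisor, and $\bar R=R/xR=\R G$. We construct an eventually
periodic resolution over $\bar R$, following Eisenbud~\cite{Eis}. Starting with $K_0=\R$ and
the augmentation $\bar R\to\R$, choose exact sequences of $\bar R$-modules
$$
0\longrightarrow K_{i+1}\longrightarrow\bar R^{\,r_i}\longrightarrow K_i\longrightarrow 0\ .
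$$
Both $K_0$ and $\bar R$ are of type $FP$ over $R$. By induction so are all the $K_i$, and the
$r_i$ can be taken finite. Moreover $\pd_RK_{i+1}\leq\max\{1,\pd_RK_i-1\}$. Thus $K_d$ is the
cokernel of an injection $a\colon P_1\to P_0$ of finitely generated projective $R$-modules.

As $x$ kills $K_d$, there is a map $b\colon P_0\to P_1$ with $ab=x$. Injectivity of $a$ gives
$ba=x$, and $b$ is injective because $x$ is. Therefore, with $\bar P_i=P_i/xP_i$, the sequence
$$
\ldots\stackrel{a}{\longrightarrow}\bar P_0\stackrel{b}{\longrightarrow}\bar P_1
\stackrel{a}{\longrightarrow}\bar P_0\longrightarrow K_d\longrightarrow 0
$$
is exact. Splicing gives a projective resolution $E_*$ of $\R$ over $\bar R$, with
$E_0=\bar R$.

Add fixed finitely generated complements to $\bar P_0$ and $\bar P_1$ to make them free, and
extend the differential by zero. The resulting based free complex $E'_*$ contains $E_*$, and
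its differentials are given by finitely many matrices. Choose $S$ to contain the supports of
all their entries. Define an equivariant chain map $\psi\colon E'_*\to C_*(G)$ by taking the
identity in degree zero and setting
$$
\psi_k(v)=1\wedge\psi_{k-1}(\partial v)
$$
on basis elements. By induction, $\psi_k(v)$ is a linear combination of paths starting at $1$.
The restriction of $\psi$ to $E_*$ is an augmentation-preserving map between projective
resolutions. So every class in $H_m(G;\R)$ is represented by a combination of paths, and
Lemma~\ref{sparse} shows that $H_m(G;\R)$ and $H^m(G;\R)$ vanish for large $m$.

Let $e_G\in H^2(G;\R)$ be the class of~\eqref{ext}, so that $e_G^n\neq 0$. By the Gysin sequence
$$
H^{k+1}(\Gamma;\R)\longrightarrow H^k(G;\R)\stackrel{e_G}{\longrightarrow}H^{k+2}(G;\R)\ ,
$$
multiplication by $e_G$ is injective in all degrees $k\geq d$. If $2n\geq d$, then all powers
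of $e_G$ would be non-zero, a contradiction. Hence $2n+1\leq d$. This proves
Statement~\ref{FP}, subject to Lemma~\ref{sparse}.

\subsection{Proof of Lemma~\ref{sparse}}

The proof in~\cite{OAI} uses separating filtrations of nearly minimal area. We keep its basic
idea, which is to compare the exponential number of paths with the volume $1/m!$ of a simplex,
but use random exponential shifts as in~\cite{MPX} instead of minimisation.

We need the following case of the theorem of Moser and Tardos~\cite[Theorem~1.2]{MT}. Consider
finitely many events determined by finitely many independent random variables. Suppose that,
for some $D\geq 2$, each event has probability at most $1/(3D)$ and shares variables with at
most $D$ events, itself included. As long as some event occurs, choose one that does, by any
rule, and resample its variables. Then the expected number of times a given event is chosen is
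at most $1$.

\subsubsection*{Step 1: Random scores}
We may assume $q=|S|\geq 2$. Let $Y\subset\R[G]$ be the union of the simplices spanned by paths
of length $m$. Its points are probability measures on $G$. Using the word metric, put
$$
f_g(y)=\sum_{x\in G}y(x)\operatorname{dist}(g,x)\qquad(g\in G,\ y\in Y)\ .
$$
Set $\lambda=\log(q^6+1)$. Let $\xi^j_g$, for $g\in G$ and $1\leq j\leq m$, be independent
random variables whose density $\varphi$ is supported on $[0,m]$ and is proportional to
$\exp(-\lambda s)$ there. As $\exp(\lambda m)-1\geq q^{6m}$, we have
\begin{equation}\label{hazard}
\varphi(s)\leq\lambda\,\Prob(\xi^j_g>s)+\lambda q^{-6m}\qquad\text{for all }s\in\R\ .
\end{equation}
Call $\xi^j_g-f_g(y)$ the $j$-th \emph{score} of $g$ at $y$. For a path
$\sigma=(x_0,\ldots,x_m)$ and $0\leq\varepsilon<1$, let $A_\sigma(\varepsilon)$ be the event
that there is a point in the simplex of $\sigma$ at which, for every $j$, the two highest
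$j$-th scores differ by at most $\varepsilon$.

Let $B$ be the ball of radius $3m$ about $x_0$, so that $|B|\leq q^{3m}$. On the simplex of
$\sigma$, the scores of $x_0$ are at least $-m$, and those of elements outside $B$ are at most
$-m-1$. So $A_\sigma(\varepsilon)$ depends only on the $\xi^j_g$ with $g\in B$. In particular,
it shares variables with the events of at most $D=q^{7m}$ paths.

\subsubsection*{Step 2: Simultaneous ties are rare}
Parametrise the simplex of $\sigma$ by $y(t)=x_0+\sum_it_i(x_i-x_{i-1})$, where $t$ ranges over
the region $\Sigma=\{1\geq t_1\geq\ldots\geq t_m\geq 0\}$ of volume $1/m!$. Fix pairs
$g_j\neq h_j$ in $B$ for $1\leq j\leq m$. The linear part of the affine map
$$
t\longmapsto\bigl(f_{g_j}(y(t))-f_{h_j}(y(t))\bigr)_j
$$
has entries in $[-2,2]$. By Hadamard's inequality its determinant $J$ satisfies
$|J|\leq(2\sqrt m)^m$.

Consider the event that for some $t\in\Sigma$ and all $j$, both $g_j$ and $h_j$ attain the
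highest $j$-th score at $y(t)$. If $J=0$, it has probability zero. Otherwise substitute
$\xi^j_{g_j}=s_j+f_{g_j}(y(t))$ and $\xi^j_{h_j}=s_j+f_{h_j}(y(t))$, which is a change of
variables with Jacobian $|J|$. The probability is then
$|J|\int_\Sigma\prod_jp_{g_jh_j}(y(t))\,dt$, where
$$
p_{gh}(y)=\int_\R\varphi(s+f_g(y))\,\varphi(s+f_h(y))
\prod_{k\in B\setminus\{g,h\}}\Prob\bigl(\xi^1_k\leq s+f_k(y)\bigr)\,ds\ .
$$
Applying~\eqref{hazard} to the first factor gives
$$
p_{gh}(y)\leq\lambda\,\Prob(\text{$g$ is best and $h$ is second best in $B$ for the first score at $y$})
+\lambda q^{-6m}\ .
$$
These events are disjoint for different ordered pairs, so $\sum_{g\neq h}p_{gh}(y)\leq 2\lambda$.
Summing over all choices of the $(g_j,h_j)$ yields
$$
\Prob(A_\sigma(0))\leq\frac{(4\lambda\sqrt m)^m}{m!}\ .
$$
For large $m$ this is less than $1/(3D)$. Fix such an $m$. By compactness of the simplex,
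$A_\sigma(\varepsilon)$ decreases to $A_\sigma(0)$ as $\varepsilon\to 0$. There are finitely
many $G$-orbits of paths, so we can fix $\varepsilon>0$ such that all the events
$A_\sigma=A_\sigma(\varepsilon)$ have probability less than $1/(3D)$.

\subsubsection*{Step 3: Avoiding all ties invariantly}
We resample in rounds. In each round, give the events fresh independent priorities, uniform in
$[0,1]$. Resample the variables of every occurring event whose priority exceeds that of all
other occurring events with which it shares a variable.

The events chosen in one round have disjoint sets of variables. For a finite family of events
this is therefore a run of the Moser--Tardos procedure. During any fixed number of rounds, the
history of $A_\sigma$ is the same as in the process for a sufficiently large finite subfamily.
So the expected number of rounds in which $A_\sigma$ is chosen is at most $1$. Whenever it
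occurs, it is chosen with conditional probability at least $1/D$. Hence the expected number of
rounds in which it occurs is at most $D$.

It follows that almost surely each variable is eventually constant. The limit $\xi$ is a random
configuration with $G$-invariant law, in which no $A_\sigma$ occurs.

\subsubsection*{Step 4: Conclusion}
For such a $\xi$ and $y\in Y$, let $j_\xi(y)$ be the least $j$ for which the highest $j$-th
score at $y$ exceeds all the others by more than $\varepsilon$. Let $\phi_\xi(y)\in G$ be the
element with this score. Then $\phi_{g\xi}(gy)=g\phi_\xi(y)$, and for fixed $y$ only finitely
many values are possible. Regarding $Y$ as a $G$-set, the expectation
$$
\Phi(y_0\wedge\ldots\wedge y_k)=\mathbf E\bigl[\phi_\xi(y_0)\wedge\ldots\wedge\phi_\xi(y_k)\bigr]
$$
defines an equivariant augmentation-preserving chain map $\Phi\colon C_*(Y)\to C_*(G)$.

Each $f_g$ is affine and varies by at most $m$ on each simplex of $Y$. So we can choose an
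iterated barycentric subdivision on whose simplices every $f_g$ varies by less than
$\varepsilon/2$. Two of the $m+1$ vertices of an $m$-simplex of the subdivision have the same
value of $j_\xi$, and then also the same value of $\phi_\xi$. Thus subdivision followed by
$\Phi$ vanishes on the $m$-simplices of $Y$.

The oriented simplicial chain complex of $Y$ consists of projective $\R G$-modules. Hence this
composite is equivariantly chain homotopic to the inclusion of that complex into the resolution
$C_*(G)$. A cycle as in the lemma is a cycle in the coinvariants of that complex, and so it is
a boundary in $C_*(G)_G$. This completes the proofs of Lemma~\ref{sparse} and
Theorem~\ref{t1}.

\begin{thebibliography}{99}

\bibitem{BG} C.~P.~Boyer and K.~Galicki, \emph{Sasakian Geometry}, Oxford Univ. Press, 2008.

\bibitem{Bur} D.~Burghelea, \emph{The cyclic homology of the group rings},
Comment. Math. Helv. \textbf{60} (1985).

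\bibitem{Cam} F.~Campana, \emph{Remarques sur les groupes de K\"ahler nilpotents},
Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995).

\bibitem{CT} J.~A.~Carlson and D.~Toledo, \emph{Quadratic presentations and nilpotent K\"ahler
groups}, J. Geom. Anal. \textbf{5} (1995).

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory
of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975).

\bibitem{Eck} B.~Eckmann, \emph{Cyclic homology of groups and the Bass conjecture},
Comment. Math. Helv. \textbf{61} (1986).

\bibitem{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an
application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{HW} W.~Hu and P.~Wu, \emph{Projective surfaces with infinite fundamental group and
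trivial profinite completion}, preprint, arXiv:2611.17847.

\bibitem{JL} T.~Jiang and J.~Li, \emph{Projective realizations of K\"ahler groups}, preprint,
arXiv:2611.39577.

\bibitem{Kas} H.~Kasuya, \emph{Mixed Hodge structures and Sullivan's minimal models of Sasakian
manifolds}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem{KP} D.~Kotschick and G.~Placini, \emph{Sasaki versus K\"ahler groups}, arXiv preprint,
December 2022.

\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu, \emph{Parallel graph decompositions using
random shifts}, Proc. 25th ACM Symposium on Parallelism in Algorithms and Architectures, 2013.

\bibitem{MT} R.~A.~Moser and G.~Tardos, \emph{A constructive proof of the general Lov\'asz local
lemma}, J. ACM \textbf{57} (2010).

\bibitem{Mos} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups},
Amer. J. Math. \textbf{78} (1956).

\bibitem{OAI} OpenAI, \emph{The Bass trace conjecture and the characteristic-zero Kaplansky
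idempotent conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{RT} J.~Ross and R.~Thomas, \emph{Weighted projective embeddings, stability of orbifolds,
and constant scalar curvature K\"ahler metrics}, J. Differential Geom. \textbf{88} (2011).

\bibitem{Ruk} P.~Rukimbira, \emph{Chern--Hamilton's conjecture and K-contactness},
Houston J. Math. \textbf{21} (1995).

\bibitem{SV} A.~J.~Sommese and A.~Van de Ven, \emph{Homotopy groups of pullbacks of varieties},
Nagoya Math. J. \textbf{102} (1986).

\end{thebibliography}

\end{document}
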